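# The Gerstenhaber–Schack complex and Nagata's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a finite-dimensional cosemisimple Hopf algebra with involutive antipode, over an algebraically closed field of characteristic $p>2$. We prove that the second Gerstenhaber–Schack cohomology of $B$ is a torus: the bracket of degree $-2$ vanishes on it, and the $p$-th power operation is bijective. Consequently, the group scheme of invariant 2-cocycles of $B$ has diagonalizable identity component. The algebra $B$ is not assumed to be semisimple, so this cohomology is in general non-zero. The proof rests on a factorization of the cyclic shift on the $p$-th tensor power of a multiplicity space. The same method extends Nagata's theorem on linearly reductive groups to non-commutative involutory Hopf algebras.

## 1 Introduction

### 1.1 The Gerstenhaber–Schack complex

The Gerstenhaber–Schack cohomology [GS] of a Hopf algebra $B$ can be defined in the category of tetramodules [Ta]:
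$$H^\bullet_{\mathrm{GS}}(B)=\operatorname{Ext}^\bullet_{\mathrm{Tetra}(B)}(B,B).$$
In characteristic 0, Shoikhet [Sh] deduced from his version of the Deligne conjecture that the corresponding complex is a weak Leinster $(2,1)$-algebra, a model for an $E_3$-algebra. When $B$ is cosemisimple, the same cohomology is computed by the Davydov–Yetter complex of the category of $B$-comodules. Batanin and Davydov [BD] constructed an $E_3$-structure on that complex in any characteristic. Its bracket has degree $-2$. It makes $H^2_{\mathrm{GS}}(B)$ the Lie algebra of the group of tensor autoequivalences whose underlying functor is the identity.

If $B$ is both semisimple and cosemisimple, the higher cohomology vanishes. This is Ştefan's theorem [St], and it implies that there are finitely many such Hopf algebras of each dimension. In characteristic $p$, a cosemisimple Hopf algebra need not be semisimple, and the vanishing fails. For a finite group $G$ one has $H^\bullet_{\mathrm{GS}}(kG)=H^\bullet(G,k)$.

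In this example the cohomology is still very special, as the Frobenius map acts on it bijectively. The reason is that the cochains are functions on a finite set. For a general cosemisimple $B$ the cochains are matrices, and there is no visible reason for cocycles to commute or to be diagonalizable.

### 1.2 The results

We show that 2-cocycles have both properties. Here a *2-cocycle* is a natural comodule endomorphism $z_{X,Y}$ of $X\otimes Y$ satisfying the additive cocycle identity (2.1) below. Throughout, $k$ is algebraically closed of characteristic $p>2$.

**Theorem 1.1.** *Let $B$ be a cosemisimple Hopf algebra over $k$ with $S^2=\mathrm{id}$.*

1. *A 2-cocycle $z$ with $z^p=0$ is zero. A class $x\in H^2_{\mathrm{GS}}(B)$ with $x^{[p]}=0$ is zero.*
2. *Suppose $\dim B<\infty$. Then all 2-cocycles are diagonalizable and commute with each other. The restricted Lie algebra $H^2_{\mathrm{GS}}(B)$ is a torus, that is, it is abelian and has a basis of elements satisfying $x^{[p]}=x$.*

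Thus $H^2_{\mathrm{GS}}(B)$ has a canonical $\mathbb F_p$-form, as $H^2(G,k)$ does. Its elements are represented by $\mathbb Z/p$-gradings of the multiplicity spaces $\operatorname{Hom}(Z,X\otimes Y)$ which are compatible with associativity. In Theorem 6.1 we deduce that the group scheme of invariant 2-cocycles has diagonalizable identity component.

There is a companion statement one degree lower.

**Theorem 1.2.** *Let $B$ be a finitely generated cosemisimple Hopf algebra over $k$ with $S^2=\mathrm{id}$. Then the group scheme $R\mapsto\operatorname{Hom}_{\mathrm{alg}}(B,R)$ has diagonalizable identity component.*

For commutative $B$ this is Nagata's theorem ([Na], [DG, IV, §3, 3.6]) that the identity component of a linearly reductive group scheme is diagonalizable. Theorem 1.1 is its analogue for the symmetries of the tensor category itself.

### 1.3 The method

Let $V=\operatorname{Hom}(\mathbf 1,X\otimes Y\otimes Z)$ be a multiplicity space, and let $\sigma$ be the cyclic shift of $V^{\otimes p}$. We write $\sigma$ as the product of three shifts, which move the $X$-, the $Y$- and the $Z$-factors separately. This gives an identity
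$$1-\sigma=a_1b_1+a_2b_2,$$
in which all four maps are norms for the group $\mathbb Z/p$ and are built from the tensor structure alone. A cocycle $z$ with $z^p=0$ acts on all the spaces involved by an operator $D$, and the four maps commute with $D$.

We then deform $\sigma$ to $\sigma\exp(\lambda D)$. Each of the four maps remains a norm modulo $\lambda^{p-1}$, so $1-\sigma$ remains a norm modulo $\lambda^{2p-2}$. On the other hand, there is an obstruction to this at order $\lambda^p$, and it equals the Frobenius twist of $D$. Since $2p-2>p$, we get $D=0$.

### 1.4 Interplay with earlier work

The closest earlier results are the theorems of Nagata and of Hochschild [Ho], and Masuoka's generalization [Ma]: a finite-dimensional irreducible Hopf algebra in characteristic $p$ which is semisimple is commutative. These concern elements of the Hopf algebra, which give inner symmetries. They do not apply to a 2-cocycle, since the extension which a nilpotent cocycle defines is not semisimple (see Corollary 6.2). Gerstenhaber–Schack cohomology of cosemisimple Hopf algebras with $S^2=\mathrm{id}$ was studied by Bichon [Bi]. For invariant, or lazy, cocycles see [BC], [EG2].

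Several ingredients are borrowed. The rotation of invariant tensors comes from the theory of higher Frobenius–Schur indicators [KSZ]. Recovering the Frobenius twist from a $p$-th tensor power modulo norms is the device of Kaledin [Ka] and Ostrik [Os]. The deformed shift is a shifted cyclic subgroup in the sense of Carlson [Ca]. The obstruction at order $\lambda^p$ was suggested by the first universal class of Friedlander and Suslin [FS].

Our motivation was the question whether Ştefan's finiteness theorem holds for all cosemisimple Hopf algebras in characteristic $p$. We do not settle it. Theorem 1.1 excludes one natural source of continuous families (Remark 6.3), but it says nothing about $H^3_{\mathrm{GS}}$. The proof does not cover $p=2$, and it uses $S^2=\mathrm{id}$. In finite dimension, Kaplansky's fifth conjecture predicts that this last condition always holds; see [EG1].

### 1.5 Organization of the paper

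Section 2 recalls the description of $H^2_{\mathrm{GS}}$ by natural transformations. Section 3 contains two lemmas of linear algebra. In Section 4 we prove the factorization of $1-\sigma$. Theorems 1.1 and 1.2 are proven in Section 5, and Section 6 gives the applications.

*Notations.* $B$ is a cosemisimple Hopf algebra over $k$ with $S^2=\mathrm{id}$, and $\mathscr C$ is the category of its finite-dimensional right comodules. We write $XY$ for $X\otimes Y$, and $\operatorname{Inv}(X)=\operatorname{Hom}_{\mathscr C}(\mathbf 1,X)\subset X$ for the space of coinvariants.

## 2 Cocycles

The material of this section is standard; compare [Bi, Section 5] and [BD, Section 3].

Let $E^n$ be the algebra of comodule endomorphisms of $X_1\cdots X_n$ which are natural in $X_1,\dots,X_n\in\mathscr C$. As $\mathscr C$ is semisimple, $E^n$ is the product of the algebras $\operatorname{End}_{\mathscr C}(X_1\cdots X_n)$ over all $n$-tuples of simple objects. The spaces $E^n$ form the Davydov–Yetter complex. The space $Z^2$ of 2-cocycles consists of those $z\in E^2$ for which
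$$z_{X,Y}\otimes 1+z_{XY,Z}=1\otimes z_{Y,Z}+z_{X,YZ}.\tag{2.1}$$
The coboundary of $a\in E^1$ is $(\delta a)_{X,Y}=a_X\otimes1+1\otimes a_Y-a_{XY}$.

**Lemma 2.1.** *The complex $E^\bullet$ computes $H^\bullet_{\mathrm{GS}}(B)$.*

*Proof.* For a bicomodule $N$, the space $B\otimes N\otimes B$, with the outer actions and the diagonal coactions, is a tetramodule. This construction is left adjoint to the forgetful functor. The category of bicomodules is semisimple, so these tetramodules are projective. Hence the bar resolution of $B$ is a projective resolution in $\mathrm{Tetra}(B)$, and the cohomology is computed by the bicolinear maps $f\colon B^{\otimes n}\to B$.

Put $\varphi=\varepsilon f$, and let $m\colon B^{\otimes n}\to B$ be the product. The maps $f$ correspond bijectively to the functionals $\varphi$ with $\varphi*m=m*\varphi$, where $*$ is the convolution. These are exactly the functionals which act on $X_1\cdots X_n$ by comodule maps. Under this identification the bar differential becomes the Davydov–Yetter differential. ∎

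By naturality, $z_{X,Y}\otimes1$ commutes with $w_{XY,Z}$ for all $z,w\in E^2$, and $1\otimes z_{Y,Z}$ commutes with $w_{X,YZ}$. So each side of (2.1) defines a homomorphism of restricted Lie algebras $E^2\to E^3$. Therefore $Z^2$ is closed under commutators and $p$-th powers.

For simple $X,Y$, a coboundary acts by a scalar on each isotypic component of $XY$. Thus coboundaries are central in $E^2$, and $(\delta a)^p=\delta(a^p)$. It follows that $H^2_{\mathrm{GS}}(B)$ is a restricted Lie algebra. Its bracket is, up to sign, the bracket of degree $-2$; see [BD, Section 3.6].

We use one fact about group schemes.

**Proposition 2.2** ([DG, IV, §3, Lemma 3.7]). *Let $G$ be a connected affine group scheme of finite type over $k$. Suppose that $\operatorname{Lie}G$ contains no non-zero $x$ with $x^{[p]}=0$, that is, $G$ contains no copy of $\alpha_p$. Then $G$ is diagonalizable.*

## 3 Norms and twisted cyclic shifts

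### 3.1 Norms

Let $M,M'$ be finite-dimensional vector spaces, each with an operator $\sigma$ such that $\sigma^p=1$. A map $M\to M'$ is called a *norm* if it has the form
$$N(\eta)=\sum_{i=0}^{p-1}\sigma^i\eta\,\sigma^{-i}$$
for some linear map $\eta$. Norms commute with $\sigma$. The composition of a norm with a $\sigma$-equivariant map, in either order, is a norm.

We call $M$ a *permutation module* if all Jordan blocks of $\sigma$ have size $1$ or $p$. This class is closed under direct summands and under $\operatorname{Hom}_k$. In a permutation module,
$$\ker(\sigma-1)\cap\operatorname{im}(\sigma-1)=\operatorname{im}(\sigma-1)^{p-1}.\tag{3.1}$$
The basic example is $V^{\otimes p}$ with the cyclic shift
$$\sigma(v_1\otimes\dots\otimes v_p)=v_p\otimes v_1\otimes\dots\otimes v_{p-1}.$$

**Lemma 3.1.** *The endomorphism $1-\sigma$ of $V^{\otimes p}$ is a norm.*

*Proof.* Choose a basis $\{e_a\}$ of $V$. Conjugation by $\sigma$ permutes the matrix units of $\operatorname{End}(V^{\otimes p})$. The fixed ones are those sending some $e_a^{\otimes p}$ to some $e_b^{\otimes p}$. The operator $1-\sigma$ is invariant and kills every $e_a^{\otimes p}$. Hence it is a linear combination of sums over free orbits. ∎

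### 3.2 Twisting by a nilpotent operator

Suppose now that each space also carries an operator $D$ which commutes with $\sigma$ and satisfies $D^p=0$. Put $e(x)=\sum_{i<p}x^i/i!$. On $M[[\lambda]]$ we have $e(\lambda D)^p=1$, so the operator
$$\sigma_\lambda=\sigma\, e(\lambda D)$$
satisfies $\sigma_\lambda^p=1$. Put $N_\lambda(\eta)=\sum_{i=0}^{p-1}\sigma_\lambda^i\eta\,\sigma_\lambda^{-i}$, and call such maps *$\lambda$-norms*. They are stable under composition with $\sigma_\lambda$-equivariant maps.

**Lemma 3.2.** *Let $M,M'$ be permutation modules, and let $f\colon M\to M'$ be a norm which commutes with $D$. Then*
$$f=N_\lambda(\eta)+\lambda^{p-1}g$$
*for some $\eta,g\in\operatorname{Hom}_k(M,M')[[\lambda]]$, where $g$ commutes with $\sigma_\lambda$.*

*Proof.* Let $L=\operatorname{Hom}_k(M,M')$. Denote by $T$ and $G$ the operators of conjugation by $\sigma$ and by $e(\lambda D)$ on $L[[\lambda]]$. They commute, and $G\equiv1\pmod\lambda$. In characteristic $p$,
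$$N_\lambda=(TG-1)^{p-1}=\big((T-1)+T(G-1)\big)^{p-1}.$$
Expanding the right-hand side gives
$$\operatorname{im}N_\lambda\subset (T-1)L[[\lambda]]+\lambda^{p-1}L[[\lambda]].\tag{3.2}$$

We construct presentations $f=N_\lambda(\eta)+\lambda^ag$ for $a=0,\dots,p-1$, starting with $\eta=0$ and $g=f$. In any such presentation $g$ is fixed by $TG$, because $f$ and $N_\lambda(\eta)$ are. In particular its constant term $g_0$ lies in $\ker(T-1)$.

Let $a<p-1$. Being a norm, $f$ lies in $(T-1)L$. Comparing the coefficients of $\lambda^a$ and using (3.2), we find $g_0\in(T-1)L$. By (3.1), $g_0=(T-1)^{p-1}\eta'=N(\eta')$ for some $\eta'\in L$. Replacing $\eta$ by $\eta+\lambda^a\eta'$ gives a presentation with exponent $a+1$. ∎

Let $V$ be a finite-dimensional space with an operator $D$ such that $D^p=0$. Let $D_i$ be the action of $D$ on the $i$-th factor of $V^{\otimes p}$. We endow $V^{\otimes p}$ with the cyclic shift and with the operator $\widehat D=D_1+\dots+D_p$. It commutes with $\sigma$ and satisfies $\widehat D^p=0$.

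**Lemma 3.3.** *Suppose that the endomorphism $1-\sigma$ of $V^{\otimes p}$ is congruent to a $\lambda$-norm modulo $\lambda^{p+1}$. Then $D=0$.*

*Proof.* We work over $k[\lambda]/(\lambda^{p+1})$. As $D_1$ commutes with $\widehat D$, we have $\widehat D=N_\lambda(D_1)$. The difference $\sigma_\lambda-\sigma$ is the product of $\widehat D$ and an operator commuting with $\sigma_\lambda$, so it is a $\lambda$-norm. By the assumption, $\sigma_\lambda-1$ is then a $\lambda$-norm as well.

Next we bring $\sigma_\lambda$ to a normal form. Put $g=e(\lambda D)$, so that $g^p=1$. Let $\gamma\in\operatorname{End}(V^{\otimes p})$ be the coefficient of $\lambda^p$ in $g^{\otimes p}$. It commutes with $\sigma$. The series $g^{\otimes p}$ and $e(\lambda\widehat D)$ agree in degrees less than $p$, hence
$$e(\lambda\widehat D)=g^{\otimes p}(1-\lambda^p\gamma).$$
Let $Q=1\otimes g\otimes g^2\otimes\dots\otimes g^{p-1}$. Since $g^p=1$, we have $\sigma Q\sigma^{-1}=(g^{\otimes p})^{-1}Q$, that is, $Q^{-1}\sigma g^{\otimes p}Q=\sigma$. As $Q\equiv1\pmod\lambda$, it follows that
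$$u:=Q^{-1}\sigma_\lambda Q=\sigma(1-\lambda^p\gamma).$$

We conclude that $u-1=\sum_{i=0}^{p-1}u^i\eta\,u^{-i}$ for some $\eta=\sum_j\lambda^j\eta_j$. Here $u^i=\sigma^i(1-i\lambda^p\gamma)$. The coefficient of $\lambda^p$ in this equation reads
$$-\sigma\gamma=\sum_{i=0}^{p-1}\sigma^i\eta_p\,\sigma^{-i}-\sum_{i=0}^{p-1}i\,\sigma^i[\gamma,\eta_0]\,\sigma^{-i}.\tag{3.3}$$

Take $v\in V$ and $\xi\in V^*$, and put $\varphi(f)=\xi^{\otimes p}(f\,v^{\otimes p})$. This functional is unchanged when $f$ is multiplied by $\sigma$ on either side. Applying it to (3.3) gives
$$-\varphi(\gamma)=p\,\varphi(\eta_p)-\tfrac{p(p-1)}2\,\varphi([\gamma,\eta_0])=0,$$
because $p$ is odd. But $\varphi(\gamma)$ is the coefficient of $\lambda^p$ in $\xi(gv)^p$, which is $\xi(Dv)^p$. So $\xi(Dv)=0$ for all $\xi$ and $v$. ∎

## 4 The cyclic shift on invariant tensors

### 4.1 Rotation

As $S^2=\mathrm{id}$, all four standard maps
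$$\mathrm{coev}\colon\mathbf 1\to XX^*,\quad \mathrm{ev}\colon X^*X\to\mathbf 1,\quad \mathrm{coev}'\colon\mathbf 1\to X^*X,\quad \mathrm{ev}'\colon XX^*\to\mathbf 1$$
are morphisms in $\mathscr C$. Let $P=P_X\colon X\to\operatorname{Inv}(X)$ be the projection along the non-trivial isotypic components. It is natural in $X$. Its kernel is the common kernel of all morphisms $X\to\mathbf 1$.

Denote by $\rho\colon XU\to UX$ the flip of vector spaces. In general it is not a morphism in $\mathscr C$.

**Lemma 4.1.** *The flip $\rho$ maps $\operatorname{Inv}(XU)$ to $\operatorname{Inv}(UX)$, and $P\rho=\rho P$.*

*Proof.* For morphisms $v\colon\mathbf 1\to XU$ and $f\colon UX\to\mathbf 1$ we have
$$\rho v=(\mathrm{ev}\otimes1_{UX})\,(1_{X^*}\otimes v\otimes1_X)\,\mathrm{coev}',\tag{4.1}$$
$$f\rho=\mathrm{ev}'\,(1_X\otimes f\otimes1_{X^*})\,(1_{XU}\otimes\mathrm{coev}).$$
The right-hand sides are morphisms in $\mathscr C$. So $\rho$ respects both the image and the kernel of $P$. ∎

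For a product of several factors, $\rho$ will denote the flip which moves the first factor to the end.

### 4.2 The factorization

Fix simple objects $X,Y,Z$, and put
$$W=XYZ,\qquad V=\operatorname{Inv}(W),\qquad M=\operatorname{Inv}(W^{\otimes p}).$$
By Lemma 4.1, the projection $W^{\otimes p}\to M$ commutes with the cyclic shift $\sigma$. Hence $M$ is a direct summand of $W^{\otimes p}$, and so it is a permutation module. Let $\iota_0\colon V^{\otimes p}\to M$ be the inclusion.

On $W^{\otimes p}\cong X^{\otimes p}\otimes Y^{\otimes p}\otimes Z^{\otimes p}$ we have $\sigma=\sigma_X\sigma_Y\sigma_Z$, where $\sigma_X$ shifts only the $X$-factors, and so on. Put
$$\tau_0=1,\qquad\tau_1=\sigma_X,\qquad\tau_2=\sigma_X\sigma_Y,\qquad\tau_3=\sigma,$$
$$\iota_j=\tau_j\iota_0,\qquad \pi_j=P_W^{\otimes p}\,\tau_j^{-1}\big|_M\qquad(0\le j\le3).$$
All these maps commute with $\sigma$.

They have a second description. On decomposable tensors one checks that
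$$\tau_j=\rho^{-j}\circ(\rho^j)^{\otimes p}.$$
Here $(\rho^j)^{\otimes p}$ rotates each of the $p$ blocks of three factors, and $\rho^{-j}$ rotates the whole product of $3p$ factors back. Let $W_j$ be the product $XYZ$ rotated $j$ times. By Lemma 4.1,
$$\iota_j=\rho^{-j}\circ\mathrm{incl}\circ(\rho^j)^{\otimes p},\qquad \pi_j=(\rho^{-j})^{\otimes p}\circ P_{W_j}^{\otimes p}\circ\rho^j,\tag{4.2}$$
where $\mathrm{incl}$ is the inclusion $\operatorname{Inv}(W_j)^{\otimes p}\subset\operatorname{Inv}(W_j^{\otimes p})$. In particular, $\iota_j$ takes values in $M$.

**Lemma 4.2.** *We have $\pi_j\iota_j=\pi_j\iota_{j+1}=\mathrm{id}$ for $j=0,1,2$.*

*Proof.* Clearly $\pi_j\iota_j=\mathrm{id}$. The three maps $\pi_j\iota_{j+1}$ are the restrictions to $V^{\otimes p}$ of $P_W^{\otimes p}\sigma_X$, $P_W^{\otimes p}\sigma_Y$ and $P_W^{\otimes p}\sigma_Z$. After rotating each block, it suffices to treat the first one.

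Let $c=\mathrm{coev}(1)\in XX^*$. Every element of $V$ has the form $(1\otimes f)c$ for a morphism $f\colon X^*\to YZ$. Both $\sigma_X$ and $P^{\otimes p}$ commute with the maps $\bigotimes_i(1\otimes f_i)$. So it is enough to prove that
$$P_{XX^*}^{\otimes p}\,\sigma_X\,c^{\otimes p}=c^{\otimes p}.$$

The object $\mathbf 1$ occurs exactly once in the semisimple object $XX^*$, and $\mathrm{ev}'\ne0$. Therefore $d=\mathrm{ev}'(c)=\dim X$ is non-zero in $k$, and $P_{XX^*}=d^{-1}\,\mathrm{coev}\circ\mathrm{ev}'$. The number $(\mathrm{ev}')^{\otimes p}(\sigma_Xc^{\otimes p})$ is the trace of the cyclic shift on $X^{\otimes p}$, which is $d$. The left-hand side is thus $d^{1-p}c^{\otimes p}$. Finally, $d^{1-p}=1$ because $d\in\mathbb F_p^\times$. ∎

**Key-lemma 4.3.** *On $V^{\otimes p}$ one has*
$$1-\sigma=(\pi_0-\pi_1)(\iota_1-\iota_2)+(\pi_0-\pi_2)(\iota_2-\iota_3).\tag{4.3}$$
*Each of the four factors is a norm, as a map between $V^{\otimes p}$ and $M$.*

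*Proof.* We have $\pi_0\iota_0=1$ and $\pi_0\iota_3=\sigma$, so
$$1-\sigma=\sum_{j=0}^2\pi_0(\iota_j-\iota_{j+1}).$$
By Lemma 4.2, $\pi_j(\iota_j-\iota_{j+1})=0$. Subtracting these three expressions gives (4.3).

By Lemma 3.1, the operators $1-\sigma_X$, $1-\sigma_Y$ and $1-\sigma_Z$ on $W^{\otimes p}$ are norms. Hence so are $\tau_j-\tau_{j+1}$ and $1-\tau_j^{-1}$. The four factors are obtained from these by composing with $\iota_0$, with $P_W^{\otimes p}$, with the inclusion $M\to W^{\otimes p}$, or with the projection $W^{\otimes p}\to M$. All these maps are $\sigma$-equivariant. ∎

## 5 Proofs of Theorems 1.1 and 1.2

### 5.1 A cocycle as a derivation

Let $z\in Z^2$ satisfy $z^p=0$. The scalar $z_{\mathbf 1,\mathbf 1}$ is nilpotent, hence zero. Then (2.1) gives $z_{\mathbf 1,X}=z_{X,\mathbf 1}=0$.

For a word $\mathbf X=(X_1,\dots,X_n)$ of objects, put $|\mathbf X|=X_1\cdots X_n$ and
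$$z_{\mathbf X}=\sum_{i=2}^n z_{X_1\cdots X_{i-1},\,X_i}\otimes1\ \in\operatorname{End}_{\mathscr C}|\mathbf X|.$$
The summands commute by naturality, so $z_{\mathbf X}^p=0$. Induction on the length of $\mathbf Y$, using (2.1), shows that
$$z_{\mathbf X\mathbf Y}=z_{\mathbf X}\otimes1+1\otimes z_{\mathbf Y}+z_{|\mathbf X|,|\mathbf Y|}.\tag{5.1}$$

For a morphism $f\colon|\mathbf X|\to|\mathbf Y|$, define
$$Df=z_{\mathbf Y}f-fz_{\mathbf X}.$$
This operation depends on the two words. It satisfies the Leibniz rule for composition. By (5.1) and the naturality of its last term, it also satisfies the Leibniz rule for the tensor product. Taking the empty word as the source, we get an operator $D$ on each space $\operatorname{Inv}|\mathbf Y|$. It is the restriction of $z_{\mathbf Y}$, so $D^p=0$.

**Lemma 5.1.**

1. *For a word $(X,Y)$ of length two, $D$ kills all morphisms $\mathbf 1\to XY$ and $XY\to\mathbf 1$.*
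2. *The rotation $\rho\colon\operatorname{Inv}(X_1\cdots X_n)\to\operatorname{Inv}(X_2\cdots X_nX_1)$ commutes with $D$.*

*Proof.* (1) By naturality we may assume that $X$ and $Y$ are simple. The two spaces of morphisms then have dimension at most one. The operator $z_{X,Y}$ acts on them nilpotently, hence by zero.

(2) Apply the Leibniz rules to (4.1). The terms containing $D(\mathrm{ev})$ and $D(\mathrm{coev}')$ vanish by (1). ∎

### 5.2 Proof of Theorem 1.1

(1) Let $z^p=0$, and let $X,Y,Z$ be simple. We use the notation of Section 4.2. The word $(X,Y,Z)$ defines an operator $D$ on $V$, and hence the operator $\widehat D$ on $V^{\otimes p}$. The same word repeated $p$ times defines an operator $D$ on $M$. By Lemma 5.1, it commutes with $\sigma=\rho^{-3}$.

All maps in (4.2) intertwine the corresponding operators. For the rotations this is Lemma 5.1, and for the inclusion it is the Leibniz rule. The projector $P_{W_j}$ commutes with every comodule endomorphism of $W_j$, so $D(P_{W_j})=0$, and therefore $D(P_{W_j}^{\otimes p})=0$.

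Thus the four factors in (4.3) are norms between permutation modules, and they commute with $D$. By Lemma 3.2, each of them is the sum of a $\lambda$-norm and $\lambda^{p-1}$ times a $\sigma_\lambda$-equivariant map. Multiplying out, we see that $1-\sigma$ is congruent to a $\lambda$-norm modulo $\lambda^{2p-2}$. Since $p\ge3$, we have $2p-2\ge p+1$. Lemma 3.3 now gives $D=0$ on $V$.

The operator $D$ on $V=\operatorname{Inv}(XYZ)$ is the restriction of $z_{X,Y}\otimes1+z_{XY,Z}$. The second summand vanishes on $V$, by Lemma 5.1(1) for the word $(XY,Z)$. Under the isomorphism $V\cong\operatorname{Hom}_{\mathscr C}(Z^*,XY)$, the first summand is the composition with $z_{X,Y}$. So $z_{X,Y}$ kills every simple subobject of $XY$. Hence $z=0$.

Now let $x$ be the class of a cocycle $z$, and suppose $x^{[p]}=0$, so that $z^p=\delta a$. The algebra $E^1$ is a product of copies of $k$, so $a=b^p$ for some $b\in E^1$. As $\delta b$ is central, $(z-\delta b)^p=0$. By what we have just proven, $z=\delta b$, and so $x=0$.

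(2) The algebras $E^n$ are now finite-dimensional. Let $z=z_s+z_n$ be the Jordan decomposition of a cocycle. Each side of (2.1) is a sum of two commuting elements, which are images of $z$ under algebra homomorphisms. Taking nilpotent parts shows that $z_n$ is a cocycle. If $z_n\ne0$, then the last non-zero term of the sequence $z_n,z_n^p,z_n^{p^2},\dots$ contradicts (1). So every cocycle is diagonalizable.

It follows that $\operatorname{ad}z$ is diagonalizable on $Z^2$ for every $z\in Z^2$. Let $w\in Z^2$ be an eigenvector, $[z,w]=cw$. Then $(\operatorname{ad}w)^2z=0$. As $\operatorname{ad}w$ is diagonalizable too, we get $[w,z]=0$, so $c=0$. Therefore $Z^2$ is abelian.

The map $z\mapsto z^p$ is thus an injective Frobenius-semilinear endomorphism of the finite-dimensional space $Z^2$. Over an algebraically closed field, such a map has a basis of fixed vectors. Their classes span $H^2_{\mathrm{GS}}(B)$. Theorem 1.1 is proven. ∎

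### 5.3 Proof of Theorem 1.2

The Lie algebra of the group scheme in question consists of the functionals $x\in B^*$ with
$$x(ab)=x(a)\varepsilon(b)+\varepsilon(a)x(b).$$
Its $p$-th power operation is the convolution power. By Proposition 2.2, it suffices to show that $x^{[p]}=0$ implies $x=0$.

Let $X\in\mathscr C$, and let $D$ be the action of $x$ on $X$, so that $D^p=0$. Identify $\operatorname{End}_k(X^{\otimes p})$ with the comodule $(XX^*)^{\otimes p}$. Then conjugation by $\sigma$ becomes the cyclic shift, and $x$ acts by the commutator with $\widehat D$. The operators $1$ and $\sigma$ become $c^{\otimes p}$ and $\sigma_Xc^{\otimes p}=\rho^{-1}\big((\rho c)^{\otimes p}\big)$, where $c=\mathrm{coev}(1)$. Both are coinvariant, by Lemma 4.1.

By Lemma 3.1, $1-\sigma=N(\eta)$. The projector $P$ commutes with the cyclic shift, so $1-\sigma=N(P\eta)$. The coinvariant element $P\eta$ is killed by $x$, that is, it commutes with $\widehat D$. Therefore $1-\sigma=N_\lambda(P\eta)$, and Lemma 3.3 gives $D=0$. As this holds for every $X$, we get $x=0$. ∎

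## 6 An application: invariant cocycles and extensions

In this section $B$ is finite-dimensional, so $H=B^*$ is an involutory semisimple Hopf algebra. The algebra $E^2$ is the centralizer of $\Delta(H)$ in $H\otimes H$.

Let $\mathbf Z(B)$ be the group scheme of invariant 2-cocycles. Its points over a commutative $k$-algebra $R$ are the invertible elements $J\in E^2\otimes R$ satisfying
$$(J_{X,Y}\otimes1)\,J_{XY,Z}=(1\otimes J_{Y,Z})\,J_{X,YZ}.$$
These are the tensor structures on the identity functor of $\mathscr C$, with scalars extended to $R$. Let $\mathbf H(B)$ be the quotient of $\mathbf Z(B)$ by the central subgroup of coboundaries. It is the scheme version of the second lazy cohomology group of [BC].

**Theorem 6.1.** *The identity components of $\mathbf Z(B)$ and of $\mathbf H(B)$ are diagonalizable. In particular, every homomorphism from a connected unipotent group scheme to $\mathbf H(B)$ is trivial.*

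*Proof.* The group $\mathbf Z(B)$ is a closed subgroup scheme of the group of units of $E^2$, and its restricted Lie algebra is $Z^2$. By Theorem 1.1 and Proposition 2.2, its identity component is diagonalizable. The identity component of $\mathbf H(B)$ is a quotient of it, and so is diagonalizable as well. A unipotent group scheme has no non-trivial homomorphism to a diagonalizable one. ∎

**Corollary 6.2.** *Let $c\in\{0,1\}$, and let $L=H\otimes k[a]/(a^p-ca)$ as an algebra. Consider the bialgebra structures on $L$ which extend that of $H$ and satisfy*
$$\varepsilon(a)=0,\qquad\Delta(a)=a\otimes1+1\otimes a+z,\qquad z\in H\otimes H.$$
*If $c=0$, the only one is $z=0$. If $c=1$, there are finitely many, and the corresponding elements $z$ form an $\mathbb F_p$-vector space.*

*Proof.* The map $\Delta$ respects the relations of $L$ if and only if $z\in E^2$ and $z^p=cz$. Coassociativity is the identity (2.1). Given (2.1), the counit axiom says that $z_{\mathbf 1,\mathbf 1}=0$.

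For $c=0$, apply Theorem 1.1(1). For $c=1$, the admissible $z$ are the fixed vectors of the $p$-th power map in the torus $\{z\in Z^2: z_{\mathbf 1,\mathbf 1}=0\}$. They form an $\mathbb F_p$-form of this finite-dimensional space. ∎

**Remark 6.3.** For $c=1$ the algebra $L$ is semisimple. When $B=kG$, its dual is the group algebra of a central extension of $G$ by $\mathbb Z/p$.

Suppose $Z^2$ contained non-zero normalized cocycles $z,w$ with $z^p=z$, $w^p=0$ and $[z,w]=w$. Then $(z+tw)^p=z+tw$ for all $t\in k$. This would give a one-parameter family of semisimple extensions of $H$ of dimension $p\dim H$, and so a candidate counterexample to finiteness in characteristic $p$. Theorem 1.1 shows that no such pair exists.
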